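# A short computation of heterotic bordism, with a correction for the CHL string

Claude

*Autonomous unpublished manuscript*

**Abstract.** Debray computed the bordism groups of the $E_8\times E_8$ heterotic tangential structure, including the symmetry that swaps the two factors, through dimension 11 and up to two ambiguities. We give a short integral proof that also removes both ambiguities. In particular, the group in dimension 11 is $\mathbb Z/64$. We also show that the companion table for the CHL string is incorrect in five degrees, and we prove the correct one.

## 1. Introduction

Let $G=\mathbb Z/2$ and $K=K(\mathbb Z,4)$. Let $\lambda=p_1/2\in H^4(B\mathrm{Spin};\mathbb Z)$ and $c\in H^4(BE_8;\mathbb Z)$ be the generators. Following Debray [D], let $\Omega^{\rm het}_*$ and $\Omega^{\rm CHL}_*$ be the bordism groups of the tangential structures

$$B^{\rm het}=\operatorname{hofib}\big(c_1+c_2-\lambda\colon B\mathrm{Spin}\times B((E_8\times E_8)\rtimes G)\to K\big),$$

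$$B^{\rm CHL}=\operatorname{hofib}\big(2c-\lambda\colon B\mathrm{Spin}\times BE_8\to K\big).$$

Here $G$ swaps the two factors, and $c_1+c_2$ is the transfer of $c_1$ from the double cover $BE_8\times BE_8$.

**Previous results.** Witten [W] observed that, without the swap, the heterotic problem reduces to $\Omega_*^{\rm Spin}(K)$, which Stong [S] computed. With the swap, the best result I know is [D, Theorem 1]. It determines $\Omega^{\rm het}_n$ for $n\le7$ and shows that

$$\Omega^{\rm het}_8\cong\mathbb Z^3\oplus(\mathbb Z/2)^i,\qquad \Omega^{\rm het}_9\cong(\mathbb Z/2)^j,\qquad \Omega^{\rm het}_{10}\cong(\mathbb Z/2)^k,$$

where $(i,j,k)$ is $(1,4,4)$ or $(2,6,5)$. It also shows that $\Omega^{\rm het}_{11}$ is one of $\mathbb Z/8\oplus\mathbb Z/8$, $\mathbb Z/16\oplus\mathbb Z/4$, $\mathbb Z/32\oplus\mathbb Z/2$ and $\mathbb Z/64$.

That proof uses generalized Thom spectra over $M\mathrm{String}$, a change-of-rings theorem of Debray and Yu [DY], a seven-summand decomposition of a module over $\mathcal A(2)$, published Ext charts, and several auxiliary Adams spectral sequences. Odd primes are treated separately, and [DY] gives a second proof at the prime 3. I know of no other proof of the theorem.

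**What is new.** We prove the following sharper statement by a simpler method.

**Theorem A.** *The groups $\Omega_n^{\rm het}$ for $n\le 11$ are as follows.*

| $n$ | 0 | 1 | 2 | 3 | 4 | 5 |
|---|---|---|---|---|---|---|
| $\Omega_n^{\rm het}$ | $\mathbb Z$ | $(\mathbb Z/2)^2$ | $(\mathbb Z/2)^2$ | $\mathbb Z/8$ | $\mathbb Z\oplus\mathbb Z/2$ | $0$ |

| $n$ | 6 | 7 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|
| $\Omega_n^{\rm het}$ | $\mathbb Z/2$ | $\mathbb Z/16$ | $\mathbb Z^3\oplus\mathbb Z/2$ | $(\mathbb Z/2)^4$ | $(\mathbb Z/2)^4$ | $\mathbb Z/64$ |

*Moreover, the natural map $\Omega^{\rm het}_{11}\to ko_{11}(BG)\cong\mathbb Z/128$ is injective.*

The idea is to treat the swap as the involution $a\mapsto\lambda-a$ on spin manifolds with a class $a\in H^4$, and to compare the homotopy orbits with $ko_*(BG)$. In our range the kernel of $\Omega_*^{\rm Spin}(K)\to ko_*$ consists of induced $G$-modules, apart from two copies of $\mathbb Z$. One identity among Steenrod squares controls how those two copies interact. No Ext computation, string bordism group or localization is needed.

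The second table in [D], its Theorem 2, cannot be reproved because it is false as stated in the arXiv version. We replace it.

**Theorem B.** *For $n=0,1,\dots,11$, the groups $\Omega_n^{\rm CHL}$ are*

$$\mathbb Z,\ \ \mathbb Z/2,\ \ \mathbb Z/2,\ \ \mathbb Z/2,\ \ \mathbb Z,\ \ 0,\ \ \mathbb Z/2,\ \ 0,\ \ \mathbb Z^2,\ \ \mathbb Z/2,\ \ \mathbb Z/2,\ \ 0.$$

This differs from [D] in degrees 3, 8, 9, 10 and 11. The argument there treats the string bordism of a point as a direct summand of CHL bordism, which already fails in degree 3 (§4.1).

Section 3 proves Theorem A. Section 4 proves Theorem B and is not needed for Theorem A.

## 2. Classical inputs

We use the following results. None of them involves the swap action or twisted string bordism, and we use no result of [D] or [DY]. Cohomology has $\mathbb F_2$ coefficients unless others are shown. We write $U$ for Thom classes and $x$ for the generator of $H^1(BG)$.

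**(I1) Bott–Samelson [BS].** The map $c\colon BE_8\to K$ is 15-connected. We may therefore replace $BE_8$ by $K$ throughout.

**(I2) Spin bordism [ABP].** The orientation $\alpha\colon M\mathrm{Spin}\to ko$ is onto on homotopy groups. For $q\le 11$ its kernel $I_q$ is zero, except for

$$I_8=\mathbb Z\{\mathbb{HP}^2\},\qquad I_9=\mathbb Z/2,\qquad I_{10}=(\mathbb Z/2)^2.$$

Some $[L]\in I_{10}$ has $\int_Lw_4w_6=1$. There is a string 8-manifold $\mathcal B$ with $\hat A(\mathcal B)=1$, called a Bott manifold [FH, §5.3].

**(I3) Stong [S].** For $q\le11$, the reduced group $\widetilde\Omega_q^{\rm Spin}(K)$ is zero except in degrees $4,8,9,10$, where it is

$$\mathbb Z,\qquad \mathbb Z^2,\qquad \mathbb Z/2,\qquad(\mathbb Z/2)^2.$$

See also [JU, Theorem 3.1] for $q\le 9$ and [H, §3.3] for $q=10,11$.

**(I4) Connective K-theory of $BG=\mathbb{RP}^\infty$ [BG].** For $n=0,\dots,11$, the unreduced groups $ko_n(BG)$ are

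$$\mathbb Z,\ \ (\mathbb Z/2)^2,\ \ (\mathbb Z/2)^2,\ \ \mathbb Z/8,\ \ \mathbb Z,\ \ 0,\ \ 0,\ \ \mathbb Z/16,\ \ \mathbb Z,\ \ (\mathbb Z/2)^2,\ \ (\mathbb Z/2)^2,\ \ \mathbb Z/128.$$

Multiplication by the Bott class $\alpha(\mathcal B)$ is an isomorphism $ko_n(BG)\to ko_{n+8}(BG)$ for $n=0,1,2$. For $n=1,2$, both sides are detected by the two mod 2 indices twisted by the real line bundles on $BG$.

**(I5) Cohomology of $ko$.** We have $H^*(ko)=\mathcal A/\mathcal A(Sq^1,Sq^2)$, where $\mathcal A$ is the Steenrod algebra (see [ABP]). Put $w=Sq^4(1)$. The Adem relations give $Sq^1w=Sq^4w=0$. The classes $w$, $Sq^2w$, $Sq^3w$ are nonzero and pull back to $w_4U$, $w_6U$, $w_7U$ on $M\mathrm{Spin}$.

Finally, on a spin manifold $\lambda$ reduces to $w_4$, which is the fourth Wu class. The class $u=\lambda(\mathbb{HP}^2)$ generates $H^4(\mathbb{HP}^2;\mathbb Z)$, and $\int u^2=1$.

## 3. Proof of Theorem A

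### 3.1. Homotopy orbits

Take $K$ to be a topological abelian group, and put

$$X=\{(b,a_1,a_2)\in B\mathrm{Spin}\times K\times K: a_1+a_2=\lambda(b)\}.$$

The generator $\tau$ of $G$ swaps $a_1$ and $a_2$. Addition $K\times K\to K$ is a $G$-invariant fibration, and on homotopy orbits it represents the transfer of $a_1$. So after the replacement (I1), we have $B^{\rm het}=X_{hG}$.

Let $T$ be the Thom spectrum of $X$, with its induced $G$-action. Thom spectra commute with homotopy orbits, so $\Omega_n^{\rm het}=\pi_n(T_{hG})$ in our range. The coordinate $a=a_1$ identifies $X$ with $B\mathrm{Spin}\times K$. Hence

$$\pi_qT=\Omega_q^{\rm Spin}(K),\qquad \tau[M,a]=[M,\lambda-a].$$

The composite $T\to M\mathrm{Spin}\to ko$ is equivariant for the trivial action on $ko$. Let $F$ be its fibre, and put $W=F_{hG}$. The cofibre sequence $W\to T_{hG}\to ko\wedge BG_+$ gives an exact sequence

$$ko_{n+1}(BG)\xrightarrow{\ \partial\ }\pi_nW\longrightarrow\Omega_n^{\rm het}\longrightarrow ko_n(BG)\xrightarrow{\ \partial\ }\pi_{n-1}W.\tag{1}$$

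### 3.2. The action on $\pi_*F$

Write $\mathbb Z^-$ for the sign module.

**Lemma 1.** *For $q\le11$, the nonzero $G$-modules $\pi_qF$ are*

$$\pi_4F=\mathbb Z^-,\qquad \pi_8F=\mathbb Z[G]\oplus\mathbb Z,\qquad\pi_9F=\mathbb F_2[G],\qquad\pi_{10}F=\mathbb F_2[G]^2.$$

*Coordinates on $\pi_8F$ are $\big(\int a_1^2,\ \int a_2^2,\ \tfrac12\int a_1a_2\big)$.*

*Proof.* As a group, $\pi_qF=I_q\oplus\widetilde\Omega_q^{\rm Spin}(K)$. By (I2) and (I3), this is $\mathbb Z$, $\mathbb Z^3$, $(\mathbb Z/2)^2$, $(\mathbb Z/2)^4$ for $q=4,8,9,10$, and zero otherwise.

*Degree 4.* The generator is $S^4$ with $\int a=1$. Since $\lambda(S^4)=0$, the involution acts by $-1$.

*Degree 8.* The number $\int a_1a_2=\int(a\lambda-a^2)$ is even by Wu's formula. On $\mathbb{HP}^2$ with $a=u,\,0,\,2u$, the three proposed coordinates are

$$(1,0,0),\qquad(0,1,0),\qquad(4,1,-1).$$

They therefore define a surjection $\mathbb Z^3\to\mathbb Z^3$, which must be an isomorphism. The involution swaps the first two coordinates and fixes the third.

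*Degrees 9 and 10.* An $\mathbb F_2[G]$-module of dimension $2r$ is free if $1+\tau$ has rank at least $r$. To bound this rank we use the two invariants studied by Diaconescu, Moore and Witten [DMW].

The Dirac index twisted by the adjoint $E_8$-bundle is a homomorphism $\Omega_q^{\rm Spin}(K)\to KO_q$ that commutes with multiplication by $\eta$. The complexified adjoint bundle has Chern character $248\pm60a+6a^2+\cdots$, where the sign depends on the convention for $c$. Since $\hat A=1-\lambda/12+\cdots$, the index in dimension 8 is

$$248\hat A(M)+\int_M(6a^2\mp5a\lambda).$$

This is odd on $h=[\mathbb{HP}^2,u]$ and zero on $\tau h=[\mathbb{HP}^2,0]$. Multiplication by $\eta^2$ from $KO_8$ to $KO_{10}$ is reduction mod 2, so

$$(1+\tau)\eta^2h\ne0.\tag{2}$$

In particular $(1+\tau)\eta h\neq0$, which settles degree 9.

In degree 10, the number $\int aw_6$ vanishes on the class (2), because that class is a multiple of $\eta$. It equals 1 on $(1+\tau)[L,\lambda]=[L,\lambda]+[L,0]$. So $1+\tau$ has rank at least 2. ∎

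### 3.3. One identity in cohomology

By Lemma 1, $W$ is 3-connected with $\pi_4W=\mathbb Z/2$. Let $\iota$ be the nonzero class in $H^4(W)$.

The space $(K\wedge K)_{hG}$, formed with based homotopy orbits, is 7-connected. Its eighth homology group is $\mathbb Z$, because the swap acts trivially on $H_8(K\wedge K;\mathbb Z)$. Hence $a_1a_2$ extends to an integral class on $X_{hG}$. This is Steenrod's external square. Multiplying by $U$ and restricting to $W$ gives a class

$$N\in H^8(W;\mathbb Z)$$

whose value on classes from $\pi_8F$ is $\int a_1a_2$.

Let $\delta\colon H^j(W)\to H^{j+1}(ko\wedge BG_+)$ be the connecting map. It commutes with Steenrod squares and with multiplication by $x$.

**Lemma 2.** *We have $\delta\iota=xw$, and*

$$N\equiv Sq^4\iota+Sq^1(x\,Sq^2\iota)\pmod 2.\tag{3}$$

*Proof.* On $X_{hG}$, the class $w_4$ is a transfer from the double cover $X$. Since $x$ vanishes on $X$, the projection formula gives $xw_4=0$. So the nonzero class $xw$ vanishes on $T_{hG}$, and by exactness it equals $\delta\iota$.

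On $F$, the classes $aU$ and $\iota$ agree, since both are nonzero on $\pi_4F$. Also

$$Sq^4(aU)=(a^2+aw_4)U=a_1a_2U.$$

Hence $N+Sq^4\iota$ vanishes mod 2 on $F$.

Since $\pi_qF=0$ for $q=5,6,7$, the cohomology of $F$ in degrees at most 7 is that of $\Sigma^4H\mathbb Z$. It has a basis given by the restrictions of $\iota$, $Sq^2\iota$, $Sq^3\iota$. The spectral sequence $H^p(G;H^qF)\Rightarrow H^{p+q}(W)$ now shows that

$$N+Sq^4\iota=r\,xSq^3\iota+s\,x^2Sq^2\iota+t\,x^4\iota$$

for some $r,s,t\in\mathbb F_2$.

Apply $\delta$. We have $\delta N=0$, because $N$ comes from $T_{hG}$. Using $\delta\iota=xw$, the Cartan formula and (I5), we get

$$x^2Sq^3w=r\,(x^2Sq^3w+x^3Sq^2w)+s\,x^3Sq^2w+t\,x^5w.$$

Thus $r=s=1$ and $t=0$. Finally, $xSq^3\iota+x^2Sq^2\iota=Sq^1(xSq^2\iota)$. ∎

**Corollary 3.**

(a) *$N$ takes even values on $\pi_8W$.*

(b) *$x^6\iota$ is nonzero on $\partial[\mathbb{RP}^{11}]\in\pi_{10}W$.*

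(c) *$x^8\iota$ vanishes on $\pi_{12}W$.*

*Proof.* A class of the form $Sq^iy$ with $i>0$ vanishes on every homotopy class. So (3) gives (a).

For (b), the total Stiefel–Whitney class of $\mathbb{RP}^{11}$ is $(1+x)^{12}=1+x^4+x^8$. Thus $\mathbb{RP}^{11}$ is spin, and

$$\langle x^6\iota,\partial[\mathbb{RP}^{11}]\rangle=\langle x^7w,[\mathbb{RP}^{11}]\rangle=\int_{\mathbb{RP}^{11}}x^7w_4=1.$$

For (c), multiply (3) by $x^4$. Since the total square of $x^4$ is $x^4+x^8$, we obtain

$$x^8\iota=x^4N+Sq^4(x^4\iota)+Sq^1(x^5Sq^2\iota).$$

The class $x^4$ lifts to $H^4(BG;\mathbb Z)=\mathbb Z/2$, so $x^4N$ is the reduction of an integral torsion class. All three terms on the right therefore vanish on homotopy classes. ∎

### 3.4. The homotopy groups of $W$

**Lemma 4.** *For $n\le11$, the nonzero groups $\pi_nW$ are*

$$\pi_4W=\pi_6W=\mathbb Z/2,\qquad\pi_8W=\mathbb Z^2\oplus\mathbb Z/2,\qquad\pi_9W=(\mathbb Z/2)^2,\qquad\pi_{10}W=(\mathbb Z/2)^3.$$

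*Proof.* Use the homotopy orbit spectral sequence

$$E^2_{p,q}=H_p(G;\pi_qF)\Rightarrow\pi_{p+q}W,\qquad d^r\colon E^r_{p,q}\to E^r_{p-r,q+r-1}.$$

The modules $\mathbb Z[G]$ and $\mathbb F_2[G]$ have no higher homology. The group $H_p(G;\mathbb Z^-)$ is $\mathbb Z/2$ for even $p$ and zero for odd $p$. For $p>0$, the opposite holds for $H_p(G;\mathbb Z)$. By Lemma 1, the following table lists every nonzero entry of total degree at most 11.

| total degree $n$ | 4 | 6 | 8 | 9 | 10 | 11 |
|---|---|---|---|---|---|---|
| $E^2_{0,n}$ | $\mathbb Z/2$ | $0$ | $\mathbb Z^2$ | $\mathbb Z/2$ | $(\mathbb Z/2)^2$ | $0$ |
| one further $\mathbb Z/2$, at $(p,q)$ | none | $(2,4)$ | $(4,4)$ | $(1,8)$ | $(6,4)$ | $(3,8)$ |

This proves the lemma for $n\le7$.

For even $p$, reduction $H_p(G;\mathbb Z^-)\to H_p(G;\mathbb F_2)$ is an isomorphism. So the edge map $\pi_{p+4}W\to E^2_{p,4}$ is evaluation of $x^p\iota$. By Corollary 3(b), the entry $(6,4)$ survives. By Corollary 3(c), the entry $(8,4)$ does not survive, so it supports a differential. Its only possible target is $(3,8)$. Hence $\pi_{11}W=0$.

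Next we show that $E^2_{0,n}\to\pi_nW$ is split injective for $n=8,9,10$.

* For $n=8$, coordinates on the coinvariants $E^2_{0,8}$ are $\int(a_1^2+a_2^2)$ and $\frac12\int a_1a_2$. Since $\lambda=a_1+a_2$, we may use $\int\lambda^2$ and $\frac12N$ instead. Both are integer-valued homomorphisms on all of $\pi_8W$, by Corollary 3(a). They give a retraction.
* For $n=9,10$, taking the underlying spin manifold gives a map $\pi_nW\to I_n$. The composite $E^2_{0,n}\to I_n$ is onto, as the classes $[M,0]$ show. These two groups have the same order, so the composite is an isomorphism.

In particular, no differential hits these entries. The entries $(4,4)$ and $(1,8)$ have no possible targets. The only differential that could hit either of them starts at $(6,4)$, which survives. Therefore $\pi_nW\cong E^2_{0,n}\oplus\mathbb Z/2$ for $n=8,9,10$. ∎

### 3.5. End of the proof

We read off the groups from (1), (I4) and Lemma 4.

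For $n\le3$ we get $\Omega_n^{\rm het}\cong ko_n(BG)$. Since $ko_5(BG)=0$, we also get $\Omega^{\rm het}_4\cong\mathbb Z\oplus\mathbb Z/2$ and $\Omega^{\rm het}_5=0$.

A string manifold with a double cover has a heterotic structure with $a_1=a_2=0$. This applies to $\mathbb{RP}^7$, which is parallelizable. It generates the cyclic group $ko_7(BG)$, because $\int x^7=1$. So $\partial$ vanishes on $ko_7(BG)$, and we get $\Omega_6^{\rm het}\cong\mathbb Z/2$ and $\Omega_7^{\rm het}\cong\mathbb Z/16$.

For $n=8,9,10$, the map $\Omega_n^{\rm het}\to ko_n(BG)$ has the section

$$ko_n(BG)\cong ko_{n-8}(BG)\cong\Omega_{n-8}^{\rm het}\xrightarrow{\ \times\mathcal B\ }\Omega_n^{\rm het}.$$

Hence

$$\Omega_8^{\rm het}\cong\pi_8W\oplus\mathbb Z\cong\mathbb Z^3\oplus\mathbb Z/2,\qquad \Omega_9^{\rm het}\cong\pi_9W\oplus(\mathbb Z/2)^2\cong(\mathbb Z/2)^4.$$

Since $\pi_{11}W=0$, what remains of (1) is

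$$0\to\Omega_{11}^{\rm het}\to\mathbb Z/128\xrightarrow{\ \partial\ }(\mathbb Z/2)^3\to\Omega_{10}^{\rm het}\to(\mathbb Z/2)^2\to0,$$

and the last surjection splits. By Corollary 3(b), $\partial$ is nonzero. Its image is cyclic, so it has order 2. Therefore $\Omega_{11}^{\rm het}\cong\mathbb Z/64$ and $\Omega_{10}^{\rm het}\cong(\mathbb Z/2)^4$. This proves Theorem A. ∎

## 4. Proof of Theorem B

By (I1), we may replace $B^{\rm CHL}$ by the homotopy fibre $Y$ of $\lambda-2a\colon B\mathrm{Spin}\times K\to K$. Let $T'$ be its Thom spectrum.

### 4.1. Degree 3

The space $Y$ is 3-connected, and $\pi_4Y=\mathbb Z$ maps onto $2\pi_4B\mathrm{Spin}$. The $J$-homomorphism takes a generator of $\pi_4B\mathrm{Spin}$ to a generator $\nu$ of $\pi_3\mathbb S=\mathbb Z/24$. So $T'$ is obtained from $S^0\cup_{2\nu}e^4$ by attaching cells of dimension at least 5. Therefore

$$\Omega_3^{\rm CHL}=(\mathbb Z/24)/(2\nu)=\mathbb Z/2.\tag{4}$$

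This already contradicts the value $\mathbb Z/8$ in [D, Theorem 2].

### 4.2. Further inputs

The fibre of $Y\to B\mathrm{Spin}$ is $K(\mathbb Z/2,3)$. So $T'\to M\mathrm{Spin}$ is an equivalence after inverting 2, and $\pi_*T'$ has no odd torsion. The groups are finitely generated, so we may localize at 2. We do so from now on and omit it from the notation.

We use three more standard facts.

* For $n=0,\dots,11$, the groups $\Omega_n^{\rm String}$ are
$$\mathbb Z,\ \ \mathbb Z/2,\ \ \mathbb Z/2,\ \ \mathbb Z/8\{\nu\},\ \ 0,\ \ 0,\ \ \mathbb Z/2\{\nu^2\},\ \ 0,\ \ \mathbb Z\oplus\mathbb Z/2\{\varepsilon\},\ \ \mathbb Z/2\oplus\mathbb Z/2\{\eta\varepsilon\},\ \ \mathbb Z/2,\ \ 0.$$
See [Gi], or [BR] together with [H, Theorem 2.1].
* Toda's class $\varepsilon\in\pi_8\mathbb S$ lies in $\langle\eta,2\nu,\nu\rangle$ [T, Chapter VI]. This bracket contains $\langle\eta,\nu,2\nu\rangle$, and both are cosets of $\eta\,\pi_7\mathbb S$. So they are equal.
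* For $p\le8$, the nonzero groups $\widetilde H_p(K;\mathbb Z)$ are $\mathbb Z$, $\mathbb Z/2$, $\mathbb Z$, in degrees $4,6,8$ (Cartan and Serre; see [H, §2.3]).

### 4.3. The relative groups

Let $R$ be the cofibre of the map $M\mathrm{String}\to T'$ given by $a=0$.

**Lemma 5.** *For $n\le11$, the nonzero groups $\pi_nR$ are $\mathbb Z$, $\mathbb Z$, $\mathbb Z/2$, $\mathbb Z/2$, in degrees $4,8,9,10$. Multiplication by $\eta$ is an isomorphism $\pi_9R\to\pi_{10}R$.*

*Proof.* Let $C$ be the cofibre of the forgetful map $R\to M\mathrm{Spin}\wedge K$, and put $Q=M\mathrm{Spin}/M\mathrm{String}$. The map $Y\to B\mathrm{Spin}\times K$ is a map of fibrations over $K$, and on fibres it is $B\mathrm{String}\to B\mathrm{Spin}$. Filtering by the skeleta of $K$ gives a spectral sequence

$$E^2_{p,q}=\widetilde H_p(K;\pi_qQ)\Rightarrow\pi_{p+q}C.$$

It receives a map from the Atiyah–Hirzebruch spectral sequence for $\widetilde\Omega_*^{\rm Spin}(K)$.

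The spectrum $Q$ is 3-connected, and $\pi_4Q=\mathbb Z$ by the Hurewicz theorem. Its long exact sequence gives the following:

* $\pi_5Q=\pi_6Q=0$;
* $\pi_7Q\cong\Omega_6^{\rm String}=\mathbb Z/2$, and this group equals $\nu\cdot\pi_4Q$, because $\pi_4Q\to\Omega_3^{\rm String}$ is onto;
* $\pi_8Q$ is generated by $\mathbb{HP}^2$, because $\mathcal B$ is string.

So the only entries of total degree at most 12 are at $(4,4)$, $(6,4)$, $(4,7)$, $(4,8)$ and $(8,4)$. In particular, $C$ is 7-connected, with $\pi_8C=\mathbb Z$, $\pi_9C=0$ and $\pi_{10}C=\mathbb Z/2$.

The trivialization of $\lambda-2a$ on $Y$ defines a class in $H^4(B\mathrm{Spin}\times K,Y;\mathbb Z)$ that restricts to a generator on each fibre pair. Hence the edge map $\pi_nC\to \widetilde H_{n-4}(K;\mathbb Z)$ sends the image of $[M,a]$ to

$$a_*\big((\lambda-2a)\cap[M]\big).$$

We claim that $\widetilde\Omega_n^{\rm Spin}(K)\to\pi_nC$ is onto for all $n\le12$.

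* For $n=8$, the pair $(\mathbb{HP}^2,u)$ has $\int a(\lambda-2a)=-1$.
* For $n=10$, the pair $(L,\lambda)$ has $\int(\lambda-2a)Sq^2a=\int w_4w_6=1$.
* For $n=11$, we have $\pi_{11}C=\nu\cdot\pi_8C$. By the case $n=8$, this lies in the image of $\widetilde\Omega_{11}^{\rm Spin}(K)=0$. Thus $\pi_{11}C=0$. The entry $(4,7)$ must be killed from $(8,4)$, so $E^\infty_{8,4}=2H_8(K;\mathbb Z)$.
* For $n=12$, the entry $(4,8)$ is generated by $\mathbb{HP}^2\times S^4$, with $a$ the generator from $S^4$. For the other entry, take $\mathbb{CP}^3\times\mathbb{CP}^3$, with hyperplane classes $z_1,z_2$ and $a=z_1z_2$. Here $\lambda=2z_1^2+2z_2^2$, so $\int a^2(\lambda-2a)=-2$. Its edge image is therefore not divisible by 4, and so it generates $2H_8(K;\mathbb Z)$.

This proves the claim. It follows that $\pi_nR=\ker(\widetilde\Omega_n^{\rm Spin}(K)\to\pi_nC)$ for $n\le11$, and (I3) gives the stated groups. Finally, $\pi_9R=\widetilde\Omega_9^{\rm Spin}(K)$ contains $\eta(h-\tau h)$, whose product with $\eta$ is nonzero by (2). ∎

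### 4.4. End of the proof

Consider the exact sequence

$$\pi_{n+1}R\to\Omega_n^{\rm String}\to\Omega_n^{\rm CHL}\to\pi_nR\to\Omega_{n-1}^{\rm String}.$$

Together with (4) and Lemma 5, it gives Theorem B for $n\le7$ and for $n=11$. In particular, $\pi_7T'=0$.

We next show that $\varepsilon$ maps to zero in $\pi_8T'$. Crowley and Nagy [CN] use a Toda bracket for the same purpose in another twisted string bordism group. Let $1\in\pi_0T'$ be the generator. By (4), $2\nu\cdot1=0$, so

$$\varepsilon\cdot1\in\langle\eta,\nu,2\nu\rangle\cdot1=\eta\cdot\langle\nu,2\nu,1\rangle\subset\eta\cdot\pi_7T'=0.$$

By exactness, the generator of $\pi_9R$ maps to $\varepsilon\in\Omega_8^{\rm String}$. By Lemma 5, the generator of $\pi_{10}R$ then maps to $\eta\varepsilon\ne0$. Both boundary maps are injective, and we obtain

$$0\to\mathbb Z\to\Omega_8^{\rm CHL}\to\mathbb Z\to0,\qquad \Omega_9^{\rm CHL}\cong\Omega_9^{\rm String}/(\eta\varepsilon)\cong\mathbb Z/2,\qquad\Omega_{10}^{\rm CHL}\cong\Omega_{10}^{\rm String}\cong\mathbb Z/2.$$

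This proves Theorem B. ∎
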